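# The Lance–Tapper conjecture and a Positivstellensatz for monomial ∗-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popovych proved that a ∗-algebra defined by unshrinkable monomial relations has a faithful representation by possibly unbounded operators. We prove that, when there are finitely many relations, its finite-dimensional ∗-representations separate points. This settles the conjecture of Lance and Tapper in its strong form. We also prove that an element positive in all finite-dimensional representations is a sum of Hermitian squares, with degree and dimension bounds. With infinitely many relations, a faithful bounded representation need not exist.

## 1. Introduction

Let $R=R^*$ be a set of nonempty words in $x_1,\dots,x_m,x_1^*,\dots,x_m^*$, and put
$$A=A_R=\mathbb C\langle x_1,\dots,x_m,x_1^*,\dots,x_m^*\mid w=0\ (w\in R)\rangle .$$
The *normal* words, those with no subword in $R$, form a basis of $A$. Let $A_{\le d}$ be the span of the words of length at most $d$.

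A *representation* is a unital ∗-representation on a pre-Hilbert space. The algebra is *$O^*$-representable* if it has a faithful representation, and *$C^*$-representable* if it has a faithful representation by bounded operators.

A word is *unshrinkable* if it neither begins nor ends with a nonempty word of the form $v^*v$. This condition arises because $v^*vu=0$ forces $vu=0$ in every representation.

Lance and Tapper [L, T] conjectured that $A_R$ is $C^*$-representable when $R$ is a finite set of unshrinkable words. They conjectured moreover that it has a separating family of finite-dimensional representations. See [P3, §2] for this formulation.

### Previous results

- Tapper [T] proved $C^*$-representability for $R=\{x^p,x^{*p}\}$.
- Popovych [P1] proved $O^*$-representability for all unshrinkable relations. The main theorem of [P2] extends this to "strictly non-expanding" algebras. That paper records the bounded problem as open even for one word in one generator.
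- Cimprič, Helton, McCullough and Nelson [CHMN] treated ∗-ideals generated by homogeneous polynomials in the unstarred variables. This covers words that do not mix starred and unstarred letters.
- There are $C^*$-algebraic lifting theorems for particular relations, such as $x^p=0$ [S] and $xyx^*=0$ [LS].
- Matrix positivity implies a sum-of-squares decomposition in the free ∗-algebra (Helton [H], McCullough [M]), modulo the spherical isometry relation [HMP], and in path ∗-algebras without relations [P3].

### New results

**Theorem A.** *Let $R=R^*$ be a finite set of unshrinkable words. Then the finite-dimensional representations of $A_R$ separate its points. Moreover, $A_R$ has a faithful representation on a Hilbert space in which the generators are compact contractions.*

Consequently, for a finite $R=R^*$ in which no word is a proper subword of another, the following are equivalent:

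- all words of $R$ are unshrinkable;
- $A_R$ is $O^*$-representable;
- $A_R$ is $C^*$-representable;
- $A_R$ has a separating family of finite-dimensional representations.

Indeed, if such an $R$ contains $v^*vu$ with $v$ nonempty, then $vu$ is normal but vanishes in every representation.

**Theorem B.** *Let $R$ be as in Theorem A. There is a constant $K=K(m,R)$ such that the following hold.*

1. *Let $f=f^*\in M_\nu(A_{\le 2d})$. Then $f$ is a finite sum $\sum q_i^*q_i$, with rows $q_i\in (A_{\le d})^{1\times\nu}$, if and only if $\sigma(f)\ge0$ for every representation $\sigma$ of dimension at most $K\nu\dim A_{\le d}$.*
2. *Let $\varphi$ be a Hermitian functional on $A_{\le 2d}$ with $\varphi(a^*a)>0$ for all nonzero $a\in A_{\le d}$. Then $\varphi=\langle\sigma(\cdot)\xi,\xi\rangle$ for some finite-dimensional representation $\sigma$ and some vector $\xi$.*
3. *If $\pi$ is a representation with all $\|\pi(x_i)\|\le1$, then for every $f\in A$,*
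$$\|\pi(f)\|\le\sup\{\|\sigma(f)\|:\ \dim\sigma<\infty,\ \|\sigma(x_i)\|\le K\text{ for all }i\}.$$

Finiteness of $R$ is essential, even for one generator.

**Proposition C.** *Let $w_j=x^2(x^*x)^jx$ and $R=\{w_j,w_j^*:j\ge2\}$. These words are unshrinkable, and $A_R$ is $O^*$-representable but not $C^*$-representable.*

Thus the conclusion of the main theorem of [P2] improves from unbounded operators to matrices for all finitely presented monomial algebras that it covers. No such improvement holds for its whole class, or even for all its monomial members.

### Method

Compressing a representation to a finite-dimensional subspace destroys the relations. We restore them on a larger finite-dimensional space, by a correction that is small on prescribed vectors.

To do so, we factor each non-self-adjoint letter as $C=a_Cb_C$ and regroup:
$$C_1C_2\cdots C_p=a_{C_1}(b_{C_1}a_{C_2})\cdots(b_{C_{p-1}}a_{C_p})b_{C_p}.$$
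This gives a shorter relation in new letters, like the two-block recoding of symbolic dynamics. Some new letters are self-adjoint, and their corrections must be positive. Unshrinkability guarantees that they never occur at either end of a relation, so the process can be iterated.

Choosing diagonal moments successively large, as in Lemmas 1 and 4, follows [P2]. The truncated GNS and separation arguments follow [M, HMP]. The main new step is Theorem 2. No result from the references is needed in the proofs.

## 2. A moment lemma

Let $\mathcal P$ and $J$ be finite sets. For a possibly empty word $u$ in the alphabet $\mathcal P$, let $u^*$ be its reversal. Given operators $Z_P$ for $P\in\mathcal P$, let $Z_u$ be the corresponding product.

**Lemma 1.** *Given $\mathcal P$, $J$, $n\ge0$ and $B\ge1$, there are constants $\tau_0,\dots,\tau_{2n+1}\ge1$ and $\gamma\ge1$ with the following property.*

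*Let $E_j$ $(j\in J)$ be finite-dimensional Hilbert spaces. Let $M(i,u,j):E_j\to E_i$, for $|u|\le2n+1$, be operators such that*

- *$M(i,u,j)^*=M(j,u^*,i)$;*
- *$\tau_{|u|}\le M(j,u,j)\le B\tau_{|u|}$ if $u=u^*$;*
- *$\|M(i,u,j)\|\le B$ if $i\ne j$ or $u\ne u^*$.*

*Then there are a Hilbert space $W$ with $\dim W\le\gamma\max_j\dim E_j$, self-adjoint operators $1\le Z_P\le\gamma$ on $W$, and maps $z_j:E_j\to W$ with $\|z_j\|\le\gamma$, such that*
$$z_i^*Z_uz_j=M(i,u,j)\qquad(|u|\le n).$$

*Proof.* Let $N$ be the number of indices $\alpha=(u,j)$ with $|u|\le n$, and write $|\alpha|=|u|$. We use the following fact. If a Hermitian block matrix $T$ with these indices satisfies
$$\|T_{\alpha\beta}\|\le c_{\max(|\alpha|,|\beta|)}\quad(\alpha\ne\beta),\qquad T_{\alpha\alpha}\ge2+N^2c_{|\alpha|}^2,$$
then $T\ge1$. To see this, label each unordered pair of distinct indices so that $|\alpha|\ge|\beta|$, and sum the inequalities
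$$2|\langle T_{\alpha\beta}\xi_\beta,\xi_\alpha\rangle|\le Nc_{|\alpha|}^2\|\xi_\alpha\|^2+N^{-1}\|\xi_\beta\|^2 .$$

Define an increasing sequence by
$$\tau_{-1}=1,\qquad \tau_q=2+B\tau_{q-1}+4N^2B^2\tau_{q-1}^2 .$$
On $W_0=\bigoplus_{(u,j)}E_j$, consider the Hermitian block matrices
$$G_{(u,i),(v,j)}=M(i,u^*v,j),\qquad (G_P)_{(u,i),(v,j)}=M(i,u^*Pv,j).$$

Let $(u,i)\ne(v,j)$ and $p=\max(|u|,|v|)$. If $|u|=|v|$, then $u^*v$ and $u^*Pv$ are palindromes only when $u=v$, so both entries have norm at most $B$. Otherwise $|u^*v|\le2p-1$. In either case, the entry of $G$ has norm at most $B\tau_{2p-1}$, and that of $G_P-G$ has norm at most $2B\tau_{2p}$.

At an index of length $p$, the diagonal entries of $G$ and $G_P-G$ are at least $\tau_{2p}$ and $\tau_{2p+1}-B\tau_{2p}$ respectively. The fact above gives $G\ge1$ and $G_P\ge G$. Also
$$G_P\le NB\tau_{2n+1}\le NB\tau_{2n+1}\,G.$$

Let $W$ be $W_0$ with the inner product $\langle G\,\cdot,\cdot\rangle$, and put $Z_P=G^{-1}G_P$. On $W$, this operator is self-adjoint and $1\le Z_P\le NB\tau_{2n+1}$.

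Let $\iota_{u,j}:E_j\to W$ be the coordinate inclusions, and put $z_j=\iota_{\emptyset,j}$. Then $\|z_j\|^2\le B\tau_0$. For $|v|<n$, column $(v,j)$ of $G_P$ equals column $(Pv,j)$ of $G$, so $Z_P\iota_{v,j}=\iota_{Pv,j}$. Hence $Z_uz_j=\iota_{u,j}$ and $z_i^*Z_uz_j=M(i,u,j)$ for $|u|\le n$. Take $\gamma=(N+1)B\tau_{2n+1}$. ∎

## 3. The correction theorem

### Quivers with involution

A *quiver with involution* $Q$ consists of a finite set of vertices with an involution $v\mapsto\bar v$, and a finite set of arrows with an involution $\ell\mapsto\ell^*$. Sources and targets satisfy
$$s(\ell^*)=\overline{t(\ell)},\qquad t(\ell^*)=\overline{s(\ell)}.$$
Both involutions may have fixed points. We call the arrows *letters*. A letter is *symmetric* if $\ell^*=\ell$, and *free* otherwise.

A *path* is a word $w=\ell_1\cdots\ell_p$ with $s(\ell_i)=t(\ell_{i+1})$. Put $s(w)=s(\ell_p)$ and $w^*=\ell_p^*\cdots\ell_1^*$. A nonempty path is *unshrinkable* if it has no nonempty prefix or suffix $u$ with $u=u^*$. In particular, its first and last letters are free. For one vertex and the letters $x_i,x_i^*$, this is the earlier definition.

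A *representation* $X$ of $Q$ consists of finite-dimensional Hilbert spaces $H_v=H_{\bar v}$ and operators $X_\ell:H_{s(\ell)}\to H_{t(\ell)}$ with $X_{\ell^*}=X_\ell^*$. We write $X_w$ for the product along $w$, and put $\dim X=\max_v\dim H_v$.

### Weights

A *weight* is a family of operators $g_v\ge0$ on $H_v$. No relation between $g_v$ and $g_{\bar v}$ is assumed. Put $k_v=(1+g_v)^{1/2}\ge1$.

Every operator $T:H_v\to H_{v'}$ will be regarded as going from a specified vertex $v$ to a specified vertex $v'$. Its adjoint then goes from $\overline{v'}$ to $\bar v$. Define
$$\|T\|_g=\|k_{v'}^{-1}Tk_v\|,\qquad T^\sharp=k_{\overline{v'}}\,T\,k_v .$$
The norm $\|\cdot\|_g$ is submultiplicative, and $(T^*)^\sharp=(T^\sharp)^*$. Moreover,
$$\|T\|_g\le c\iff T(1+g_v)T^*\le c^2(1+g_{v'}),\tag{1}$$
$$\|(STU)^\sharp\|\le\|S^*\|_g\,\|T^\sharp\|\,\|U\|_g.\tag{2}$$
For (2), let $U,T,S$ go successively through vertices $v_0,v_1,v_2,v_3$. Then
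$$(STU)^\sharp=(k_{\bar v_2}^{-1}S^*k_{\bar v_3})^*\;T^\sharp\;(k_{v_1}^{-1}Uk_{v_0}).$$

Whenever $H_v$ is enlarged to $H_v\oplus W_v$, we extend $X_\ell$ and $g_v$ by zero. Thus $k_v$ is extended by the identity.

Given a set $R$ of paths, call $(X,g)$ *admissible* if
$$\|X_\ell\|\le1\ \text{ and }\ \|X_\ell\|_g\le1\ \text{ for all letters }\ell,\qquad X_w\,g_{s(w)}=0\ \text{ for all }w\in R.$$
So the relations are required to hold only on the range of the weight.

**Theorem 2.** *Let $R=R^*$ be a finite set of unshrinkable paths in $Q$. There is $\kappa=\kappa(Q,R)\ge1$ with the following property. For every admissible $(X,g)$, there is a representation $Y$ of $Q$ on spaces $H_v\oplus W_v$, with $W_v=W_{\bar v}$ and $\dim Y\le\kappa\dim X$, such that*

- *(a) $Y_w=0$ for all $w\in R$;*
- *(b) $\|(Y_\ell-X_\ell)^\sharp\|\le\kappa$ for all letters $\ell$;*
- *(c) $(Y_P-X_P)^\sharp\ge1$ for all symmetric letters $P$.*

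Since $\kappa$ does not depend on $g$, condition (b) makes the correction small wherever $g$ is large.

*Proof.* For a symmetric letter $P$ we have $t(P)=\overline{s(P)}$. Put
$$\widetilde X_P=X_P+k_{s(P)}^{-2}.$$
This operator is self-adjoint, and
$$(\widetilde X_P-X_P)^\sharp=1,\qquad\|\widetilde X_P\|_g\le2.\tag{3}$$
If $R$ is empty, take $W_v=0$, with $Y_P=\widetilde X_P$ for symmetric $P$ and $Y_C=X_C$ for free $C$.

We now induct, for all quivers simultaneously, on an upper bound $n$ for the lengths of the paths in $R$. The case $n=0$ has just been treated.

**Step 0: relations of length one.** Suppose a letter $C$ belongs to $R$. Then $C$ is free and $C^*\in R$. Since $k_v-1=g_v(1+k_v)^{-1}$, admissibility for $C$ and $C^*$ gives $X_C^\sharp=X_C$. Hence $Y_C=0$ satisfies (b).

We may therefore delete all such letters from $Q$, and all paths containing them from $R$. From now on, $R$ is nonempty and its paths have lengths between $2$ and $n$.

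**Step 1: the derived quiver.** In the rest of the proof, $C$ and $D$ denote free letters, and $u$ denotes a possibly empty word in the symmetric letters.

Define a quiver with involution $Q'$ as follows.

- Its vertices are the free letters of $Q$, with $\bar C=C^*$.
- For each path $CuD$ in $Q$ with $|u|\le2n+1$, it has a letter $[CuD]$ with source $D$ and target $C$.
- The involution on letters is $[CuD]^*=[D^*u^*C^*]$.

Each $w\in R$ can be written uniquely as $w=C_1u_1C_2\cdots u_{p-1}C_p$ with $p\ge2$. Put
$$w'=[C_1u_1C_2][C_2u_2C_3]\cdots[C_{p-1}u_{p-1}C_p],\qquad R'=\{w':w\in R\}.$$
The paths in $R'$ have length at most $n-1$, and $(w')^*=(w^*)'$.

If a nonempty prefix $[C_1u_1C_2]\cdots[C_{j-1}u_{j-1}C_j]$ of $w'$ were self-adjoint, then the prefix $C_1u_1\cdots C_j$ of $w$ would be self-adjoint. The same applies to suffixes. So $R'$ consists of unshrinkable paths, and the induction hypothesis gives a constant $\kappa'=\kappa(Q',R')$.

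Put
$$\beta=2^{2n+2},\qquad B=\kappa'(1+\beta)+\beta .$$
Take $\tau_0,\dots,\tau_{2n+1}$ and $\gamma$ from Lemma 1, where $\mathcal P$ is the set of symmetric letters of $Q$ and $J$ is the set of free letters. All these constants depend only on $Q$, $R$ and $n$.

**Step 2: the derived representation.** For each pair $\{C,C^*\}$, the singular value decomposition gives a Hilbert space $E_C=E_{C^*}$ of dimension $\operatorname{rank}X_C$, and injective contractions
$$a_C:E_C\to H_{t(C)},\qquad a_{C^*}:E_C\to H_{t(C^*)},$$
such that $X_C=a_Ca_{C^*}^*$. Put $b_C=a_{C^*}^*$, so that $X_C=a_Cb_C$ for every free $C$.

Define a representation and a weight of $Q'$ on the spaces $E_C$ by
$$X'_{[CuD]}=b_CX_ua_D,\qquad g_C=b_C\,g_{s(C)}\,b_C^*.$$
We use $k$, $\|\cdot\|_g$ and $\sharp$ for the vertices of $Q$ and $Q'$ together. The map $a_C$ goes from the vertex $C$ to $t(C)$, and $b_C$ goes from $s(C)$ to $C$.

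We have
$$b_C(1+g_{s(C)})b_C^*\le1+g_C,$$
$$a_C(1+g_C)a_C^*=a_Ca_C^*+X_Cg_{s(C)}X_C^*\le2(1+g_{t(C)}).$$
By (1),
$$\|b_C\|_g\le1,\qquad\|a_C\|_g\le\sqrt2.\tag{4}$$
Hence $\|X'_\lambda\|\le1$ and $\|X'_\lambda\|_g\le\sqrt2$ for every letter $\lambda$ of $Q'$.

For $w\in R$, written as in Step 1,
$$a_{C_1}X'_{w'}\,b_{C_p}g_{s(w)}=X_wg_{s(w)}=0.$$
Cancelling the injective map $a_{C_1}$ and multiplying on the right by $b_{C_p}^*$ gives $X'_{w'}g_{C_p}=0$.

**Step 3: applying the induction hypothesis.** For $\lambda=[CuD]$, put $c_\lambda=\tau_{|u|}+\beta$ if $\lambda$ is symmetric, and $c_\lambda=2$ otherwise. By Step 2, the representation $(X'_\lambda/c_\lambda)$ with the weight $(g_C)$ is admissible for $R'$.

Apply the induction hypothesis to it, and multiply the resulting operator for each letter $\lambda$ by $c_\lambda$. Such rescaling preserves monomial relations. We obtain a representation $Y'$ of $Q'$ on spaces $\widehat E_C=\widehat E_{C^*}\supseteq E_C$, with $\dim Y'\le\kappa'\dim X$, such that
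$$Y'_{w'}=0\qquad(w\in R).\tag{5}$$
The operators $\Delta_\lambda=(Y'_\lambda-X'_\lambda)^\sharp$ satisfy
$$\|\Delta_\lambda\|\le\kappa'c_\lambda\ \text{ for all }\lambda,\qquad \Delta_\lambda\ge c_\lambda\ \text{ for symmetric }\lambda.\tag{6}$$

**Step 4: realizing the corrections as moments.** For a path $u=P_1\cdots P_j$ of symmetric letters,
$$\widetilde X_u-X_u=\sum_{i=1}^j\widetilde X_{P_1\cdots P_{i-1}}(\widetilde X_{P_i}-X_{P_i})X_{P_{i+1}\cdots P_j}.$$
By (2) and (3), $\|(\widetilde X_u-X_u)^\sharp\|\le2^j$.

For $\lambda=[CuD]$, put
$$e_\lambda=\big(b_C(\widetilde X_u-X_u)a_D\big)^\sharp,$$
extended by zero to a map $\widehat E_D\to\widehat E_C$. Since $b_C^*=a_{C^*}$, (2) and (4) give $\|e_\lambda\|\le2^{|u|+1}\le\beta$.

Let $M_\lambda=\Delta_\lambda-e_\lambda$. Then $M_{\lambda^*}=M_\lambda^*$. By (6) and the choice of $B$,
$$\tau_{|u|}\le M_\lambda\le B\tau_{|u|}\ \text{ for symmetric }\lambda,\qquad\|M_\lambda\|\le B\ \text{ for free }\lambda .$$

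For $|u|\le 2n+1$, define $M(C,u,D):\widehat E_D\to\widehat E_C$ as follows. If $C^*uD$ is a path, put $M(C,u,D)=M_{[C^*uD]}$. If it is not a path, put $M(C,u,D)=\tau_{|u|}1$ when $C=D$ and $u=u^*$, and $M(C,u,D)=0$ otherwise.

A letter $[C^*uD]$ is symmetric exactly when $C=D$ and $u=u^*$. So the hypotheses of Lemma 1 hold. It provides $W$, $Z_P$ and $z_C:\widehat E_C\to W$ with
$$z_{C^*}^*Z_uz_D=M_{[CuD]}\qquad\text{for all paths }CuD\text{ with }|u|\le n.\tag{7}$$

**Step 5: the representation $Y$.** Take $W_v=W$ for every $v$. Let $p_C:\widehat E_C\to E_C$ be the orthogonal projection. Define
$$\widehat a_C=\begin{pmatrix}a_Cp_C\\ z_Ck_C^{-1}\end{pmatrix}:\widehat E_C\to H_{t(C)}\oplus W,\qquad\widehat b_C=(\widehat a_{C^*})^*,$$
$$Y_C=\widehat a_C\widehat b_C,\qquad Y_P=\widetilde X_P\oplus Z_P .$$
Then $Y_{\ell^*}=Y_\ell^*$ for all letters, and $\dim Y\le(1+\gamma\kappa')\dim X$.

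Let $\lambda=[CuD]$ with $|u|\le n$. By (7) and the definition of $M_\lambda$,
$$\begin{aligned}
\widehat b_CY_u\widehat a_D
&=p_C^*b_C\widetilde X_ua_Dp_D+k_{C^*}^{-1}M_\lambda k_D^{-1}\\
&=p_C^*b_C\widetilde X_ua_Dp_D+(Y'_\lambda-X'_\lambda)-p_C^*b_C(\widetilde X_u-X_u)a_Dp_D\\
&=Y'_\lambda .
\end{aligned}$$
Hence, by (5), $Y_w=\widehat a_{C_1}Y'_{w'}\widehat b_{C_p}=0$ for every $w\in R$. This proves (a).

For symmetric $P$, we have $(Y_P-X_P)^\sharp=1\oplus Z_P$, which lies between $1$ and $\gamma$. This proves (c), and (b) for symmetric letters.

For free $C$,
$$(Y_C-X_C)^\sharp=\begin{pmatrix}0&T_{C^*}^*\\ T_C&z_Ck_C^{-1}k_{C^*}^{-1}z_{C^*}^*\end{pmatrix},\qquad T_C=z_Ck_C^{-1}p_C^*b_Ck_{s(C)} .$$
By (4), $\|T_C\|\le\gamma$, so this matrix has norm at most $2\gamma+\gamma^2$. The theorem follows with $\kappa=\max(3\gamma^2,\,1+\gamma\kappa')$. ∎

## 4. Finite-dimensional approximation

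Let $R$ be as in Theorem A. Let $L$ be the maximal length of its words, with $L=0$ if $R$ is empty. Let $\kappa$ be the constant of Theorem 2 for the quiver with one vertex and the $2m$ letters $x_i,x_i^*$.

**Theorem 3.** *Let $\pi$ be a possibly unbounded representation of $A$, and let $F$ be a finite-dimensional subspace of its space. Put $F_j=\operatorname{span}\pi(A_{\le j})F$. Fix $n\ge0$, and let $\mu>0$ bound the norms of the compressions of the $\pi(x_i)$ to $F_{n+L}$.*

*For every $\rho\ge2$, there is a representation $\sigma$ of $A$ on a Hilbert space containing $F_{n+L}$ such that*
$$\dim\sigma\le\kappa\dim F_{n+L},\qquad\|\sigma(x_i)\|\le(\kappa+1)\rho\mu,$$
*and, for all words $u$ with $|u|\le n$,*
$$\big\|\sigma(u)|_F-\pi(u)|_F\big\|\le\big((\kappa+1)\rho\mu\big)^{|u|}\Big(\frac{\sqrt{2m}}{\rho}\Big)^{n}.\tag{8}$$

*Proof.* Put $H=F_{n+L}$, and let $p$ be the orthogonal projection of $H$ onto $F$. For each letter $\ell$, let $X_\ell$ be the compression of $\pi(\ell)/(\rho\mu)$ to $H$. Then $X_{\ell^*}=X_\ell^*$ and $\|X_\ell\|\le\rho^{-1}$. Also
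$$X_u|_F=(\rho\mu)^{-|u|}\pi(u)|_F\qquad(|u|\le n+L).\tag{9}$$

Define
$$\theta=\Big(\frac{\rho^2}{2m}\Big)^n,\qquad g=\theta\sum_{|u|\le n}X_u\,p\,X_u^*,\qquad k=(1+g)^{1/2}.$$
By (9), $X_wg=0$ for $w\in R$. There are $(2m)^n$ words of length $n$, so
$$X_\ell(1+g)X_\ell^*\le\rho^{-2}+g+\theta\sum_{|u|=n}X_{\ell u}\,p\,X_{\ell u}^*\le g+2\rho^{-2}\le1+g .$$
Thus $(X,g)$ is admissible.

Let $Y$ be given by Theorem 2. It satisfies the relations, and $\|k(Y_\ell-X_\ell)k\|\le\kappa$. In particular, $\|Y_\ell\|\le\kappa+1$.

For $|v|\le n$ we have $\theta X_vpX_v^*\le k^2$, so $\|k^{-1}X_vp\|\le\theta^{-1/2}$. Therefore
$$\|(Y_\ell-X_\ell)X_vp\|\le\kappa\,\theta^{-1/2}.$$
Now telescope, with the factors $Y$ on the left and the factors $X$ on the right. For $|u|\le n$ this gives
$$\|(Y_u-X_u)p\|\le\sum_{j=0}^{|u|-1}(\kappa+1)^j\kappa\,\theta^{-1/2}\le(\kappa+1)^{|u|}\theta^{-1/2}.$$
Put $\sigma(\ell)=\rho\mu Y_\ell$. Then (8) follows from (9). ∎

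Take $n=d+1$ and let $\rho\to\infty$, keeping $\mu$ fixed. For $|u|\le d$, the right side of (8) is $O(\rho^{-1})$. Also $\dim F_{j+1}\le(2m+1)\dim F_j$. We thus obtain representations $\sigma_\rho$ satisfying
$$\dim\sigma_\rho\le\kappa(2m+1)^{L+1}\dim F_d,\qquad\|\sigma_\rho(a)\xi-\pi(a)\xi\|\to0\quad(a\in A_{\le d},\ \xi\in F).\tag{10}$$
Every word of length at most $2d$ has the form $v^*u$ with $|u|,|v|\le d$. Hence
$$\langle\sigma_\rho(a)\xi,\eta\rangle\to\langle\pi(a)\xi,\eta\rangle\qquad(a\in A_{\le2d},\ \xi,\eta\in F).\tag{11}$$

## 5. Proofs of the main results

Call a Hermitian functional $\varphi$ on $M_\nu(A_{\le2d})$ *definite* if $\varphi(q^*q)>0$ for all nonzero rows $q\in(A_{\le d})^{1\times\nu}$. We use the same term on $M_\nu(A)$, with no restriction on degrees. Let $\xi_1,\dots,\xi_\nu$ be the standard unit rows, and let $E_{ij}=\xi_i^*\xi_j$ be the matrix units.

**Lemma 4.** *Let $R=R^*$ be any set of unshrinkable words. Every definite functional on $M_\nu(A_{\le2d})$ extends to a definite functional on $M_\nu(A)$.*

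*Proof.* First, if $u$ is normal, then so is $u^*u$. Indeed, a subword of $u^*u$ belonging to $R$ must cross the middle. It therefore equals $v_1^*v_2$, where $v_1,v_2$ are nonempty prefixes of $u$. It then begins with $v_1^*v_1$ or ends with $v_2^*v_2$, a contradiction.

It suffices to extend $\varphi$ from degree $2d$ to degree $2d+2$, and then iterate. For a normal word $w$ of length $2d+1$ or $2d+2$, put $\varphi(E_{ij}\otimes w)=\tau$ if $i=j$ and $w$ has the form $u^*u$. Otherwise put $\varphi(E_{ij}\otimes w)=0$. For real $\tau$, this extension is Hermitian.

The rows $u\xi_j$, with $u$ normal and $|u|\le d+1$, form a basis of $(A_{\le d+1})^{1\times\nu}$. Separate those with $|u|\le d$ from those with $|u|=d+1$. The Gram matrix is then
$$\begin{pmatrix}G&S\\ S^*&\tau1\end{pmatrix},$$
where $G>0$, and $G$ and $S$ do not depend on $\tau$. It is positive definite for large $\tau$. ∎

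Starting from the trace on $M_\nu(\mathbb C)$, Lemma 4 gives a definite functional $\varphi_0$ on $M_\nu(A)$.

Any definite $\varphi$ on $M_\nu(A)$ defines an inner product $\langle q,q'\rangle=\varphi(q'^*q)$ on $A^{1\times\nu}$. Left multiplication is a faithful representation $\pi_\varphi$ of $A$ on this space, and
$$\varphi(f)=\sum_{i,j}\langle\pi_\varphi(f_{ij})\xi_j,\xi_i\rangle.\tag{12}$$

### Proof of Theorem A

Take $\nu=1$, $\pi=\pi_{\varphi_0}$ and $F=\mathbb C1$. If $0\ne a\in A_{\le d}$, then $\pi(a)1=a\ne0$. By (10), $\sigma_\rho(a)\ne0$ for large $\rho$. So finite-dimensional representations separate points.

Since $A_{\le d}$ is finite-dimensional, some finite direct sum $\sigma^{(d)}$ of such representations is injective on it. For $c>0$, the map $x_i\mapsto cx_i$ is a ∗-automorphism of $A$ preserving $A_{\le d}$. We may therefore assume $\|\sigma^{(d)}(x_i)\|\le1/d$. Then $\bigoplus_{d\ge1}\sigma^{(d)}$ is faithful and sends the generators to compact contractions. ∎

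### Proof of Theorem B

Take $K=\max\{\kappa(2m+1)^{L+1},\ 2\sqrt m\,(\kappa+1)\}$.

**(1)** Sums of squares are positive in every representation. For the converse, let $\Sigma$ be the cone of finite sums $\sum q_i^*q_i$ with $q_i\in(A_{\le d})^{1\times\nu}$.

We first check that $\Sigma$ is closed. Let $V$ be a matrix whose rows form a basis of $(A_{\le d})^{1\times\nu}$. Then $\Sigma$ consists of the elements $V^*SV$, where $S\ge0$ is a scalar matrix. Since $\varphi_0$ is definite, there is $c>0$ with $\varphi_0(V^*SV)\ge c\operatorname{tr}S$ for all $S\ge0$. A convergent sequence in $\Sigma$ therefore comes from a bounded sequence of matrices $S$. Passing to a subsequence shows that its limit lies in $\Sigma$.

Suppose $f=f^*\notin\Sigma$. By separation, there is a Hermitian functional $\varphi$ on $M_\nu(A_{\le2d})$ with $\varphi\ge0$ on $\Sigma$ and $\varphi(f)<0$. After adding a small positive multiple of $\varphi_0$, we may assume $\varphi$ is definite. Extend it by Lemma 4.

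Apply (10) and (11) to $\pi_\varphi$ and $F=\operatorname{span}\{\xi_1,\dots,\xi_\nu\}$. Here $\dim F_d=\nu\dim A_{\le d}$, so $\dim\sigma_\rho\le K\nu\dim A_{\le d}$. By (12),
$$\sum_{i,j}\langle\sigma_\rho(f_{ij})\xi_j,\xi_i\rangle\longrightarrow\varphi(f)<0 .$$
Hence $\sigma_\rho(f)$ is not positive for large $\rho$.

**(2)** Work in the finite-dimensional real space of Hermitian functionals on $A_{\le2d}$. The functionals $\langle\sigma(\cdot)\xi,\xi\rangle$ with $\dim\sigma<\infty$ form a convex cone $\mathcal C$, as one sees by taking direct sums.

The definite functionals form an open set. By Lemma 4, (11) and (12), this set lies in $\overline{\mathcal C}$. A convex set in a finite-dimensional space contains the interior of its closure. So every definite functional belongs to $\mathcal C$.

**(3)** Let $\xi$ be a unit vector. Apply Theorem 3 with $F=\mathbb C\xi$, $\mu=1$ and $\rho=2\sqrt m$, and let $n\to\infty$. The resulting representations $\sigma_n$ satisfy $\|\sigma_n(x_i)\|\le K$, and the right side of (8) is at most $K^{|u|}2^{-n/2}$. Hence $\|\sigma_n(f)\xi\|\to\|\pi(f)\xi\|$, which proves the inequality. ∎

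### Proof of Proposition C

The word $w_j$ begins and ends with $xx$, and does not contain $x^*x^*$. A nonempty prefix of the form $v^*v$ would begin with $xx$ and hence end with $x^*x^*$, which is impossible. The same argument applies to suffixes. So $w_j$ and $w_j^*$ are unshrinkable, and $\pi_{\varphi_0}$ is a faithful representation of $A_R$.

Let $\pi$ be a bounded representation, and put $X=\pi(x)$. The relations give $X^2h(X^*X)X=0$ for every polynomial $h(t)$ divisible by $t^2$. By the Stone–Weierstrass theorem, such polynomials approximate $t$ uniformly on $[0,\|X\|^2]$. Hence $\pi(w_1)=0$.

However, $w_1$ is shorter than every word of $R$, so $w_1\ne0$ in $A_R$. Thus no bounded representation is faithful. ∎

## 6. Two remarks

**Arbitrary finite sets of words.** Let $R$ be any finite set of nonempty words. Following the shrinking algorithm of [T], repeatedly replace a relation $v^*vu$ by $vu$, or a relation $uv^*v$ by $uv^*$. These steps shorten the relations and do not change the representations. After adding adjoints, we reach a finite set $R_0=R_0^*$ of unshrinkable words.

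By Theorem A, a ∗-polynomial vanishes on all matrix solutions of the equations $w=0$ $(w\in R)$ exactly when it lies in the ideal generated by $R_0$. By Theorem B, a self-adjoint ∗-polynomial is positive semidefinite on all these solutions exactly when it is a sum of Hermitian squares modulo that ideal.

**A question left open.** We do not know whether Theorem B(3) always holds with $K=1$. That would say that the universal $C^*$-algebra generated by contractions satisfying $R$ is residually finite-dimensional.
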